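\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathsf P}
\newcommand{\q}{\mathsf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Ps}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\title{Pseudo-stopping times under equivalent changes of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all equivalent changes of measure under which a pseudo-stopping time remains a pseudo-stopping time, a problem left open by Kreher (2017). No assumption is made on the filtration or on the time. The densities are the positive solutions of a linear equation, whose coefficient is the density of a martingale measure for all martingales stopped at the random time. The solutions are obtained by iteration and obey a dichotomy of Kakutani type. For the times of Williams, Nikeghbali and Yor we express every such density as an infinite product, and we characterize the attainable Az\'ema supermartingales by an integral test. Moreover, we give necessary and sufficient conditions for an arbitrary random time to be a pseudo-stopping time under some equivalent measure. They consist of two support conditions and a condition at the first instant at which the time can occur. An example with a sharp threshold shows that the last one cannot be omitted.
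\end{abstract}

\maketitle

\section{Introduction}

In the Brownian filtration Williams (2002) exhibits a random time $\sigma$ which is not a stopping time, although $\E M_\sigma=\E M_0$ for every bounded martingale $M$. Nikeghbali and Yor (2005) call such times pseudo-stopping times and show that they are exactly the times for which a progressive enlargement of the filtration creates no drift up to $\sigma$; see also Aksamit and Li (2016). Among the times that avoid stopping times they are the ones with a continuous decreasing Az\'ema supermartingale, which is a common assumption in credit risk, cf.~Coculescu and Nikeghbali (2012). The notion depends on the probability measure. Continuing the work of Mortimer and Williams (1991), Kreher (2017) shows that an equivalent change of measure can destroy the property, and constructs a family of measure changes that preserve it for times built from honest times. At the end of Section 5.1 of that paper, the description of all such measure changes for an arbitrary pseudo-stopping time is stated as an unsolved problem. For the stronger property of immersion the analogous question is treated by Jeulin and Yor (1978) and by Coculescu, Jeanblanc, and Nikeghbali (2012). Their results do not reach Williams' example: for a time that is determined by the filtration but is not a stopping time, immersion holds under no equivalent measure.

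In this paper we solve Kreher's problem. We also answer the wider question of which random times are pseudo-stopping times under some equivalent measure.

First, we parametrize the measures in question. The condition on a density $\rho$ is nonlinear, but it splits into the linear equations
\[\rho=\xi\cdot\rho_\sigma,\qquad\text{where }\rho_t=\E(\rho|\F_t).\]
Here $\xi$ runs through an explicit convex set, namely the densities of the equivalent measures which turn all bounded $\p$-martingales stopped at $\sigma$ into martingales of the enlarged filtration. To choose $\xi$ is to prescribe the new Az\'ema supermartingale and the new conditional law of what happens after $\sigma$. We prove that the iterates of $f\mapsto\xi f_\sigma$, started at $1$, always converge in probability. If the information at the first possible instant of $\sigma$ is trivial, the limit is either zero or the unique density with the prescribed data (Theorems \ref{dich} and \ref{main}). Which case occurs depends only on the germ of $\xi$ at that instant. Second, we show that an integral test of Hellinger type allows one to change the intensity of any pseudo-stopping time that avoids stopping times (Theorem \ref{hell}). Third, for the class of times considered by Kreher we write down all densities as infinite products and prove that the integral test is also necessary (Theorems \ref{product} and \ref{sharp}).

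Finally, we turn to existence (Theorem \ref{exist}). If $\sigma$ can take place exactly at its first possible instant, as is always the case in discrete time, two conditions on supports are necessary and sufficient, and any intensity with the right support can be prescribed. Such a time then looks like a Cox time up to default, under an equivalent measure. No density hypothesis is needed, and $\sigma$ may be a functional of the Brownian path. In general a third condition, on the germ at the first instant, is required. It refers to an auxiliary equivalent measure and is thus less explicit than the other two. Theorem \ref{threshold} shows that it is a real restriction.

Several ingredients have well-known ancestors. Measures under which stopped martingales remain martingales are studied by Cr\'epey and Song (2017), and the deflators of stopped markets are described by Choulli and Yansori (2022). Our dichotomy is in the spirit of Kakutani (1948) and of the theory of invariant densities of Markov operators, cf.~Ito (1964) and Krengel (1985). The use of Hellinger processes is classical, cf.~Chapter IV of Jacod and Shiryaev (2003). Multiplicative decompositions of the submartingale $\p(\sigma\le t|\F_t)$ go back to Az\'ema and Meyer, and are used by Jeanblanc and Song (2011) to construct a random time with a given Az\'ema supermartingale on an extended space. Here, in contrast, the time and the null sets are given in advance.

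Section \ref{general} derives the linear equation and Section \ref{preserve} solves it. Section \ref{special} is devoted to the times of Nikeghbali and Yor, and Section \ref{existence} to the existence problem. The appendix collects the quoted results.

\section{General theory}\label{general}

\subsection{Setup and notation}

Let $(\Omega,\F,(\F_t)_{t\geq0},\p)$ satisfy the usual conditions, where $\F$ may be larger than $\F_\infty$. Martingales, stopping times and optional processes refer to $(\F_t)$ and $\p$ unless stated otherwise. We write $\|\cdot\|$ for the norm of $L^1=L^1(\F,\p)$. For $f\in L^1$ we denote by $(f_t)$ the c\`adl\`ag martingale $\E(f|\F_t)$ and by $f_R$ its value at a random time $R$. Increasing processes are right-continuous and may jump at $0$.

We fix an $\F$-measurable time $\sigma:\Omega\to[0,\infty)$. Let $(\G_t)$ be the progressive enlargement of $(\F_t)$ with $\sigma$, and let $\F_\sigma$ be generated by the variables $H_\sigma$ with $H$ optional. \textbf{The standing assumptions of \cite{Kreher} are imposed only where we say so.} They are:

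{\bf (A)} $\p(\sigma=R)=0$ for every stopping time $R$.\\
{\bf (C)} Every martingale is continuous.

For $\xi\in L^1_+$ let $A^\xi$ be the dual optional projection of $\xi\1_{[\sigma,\infty)}$, cf.~Chapter VI of \cite{DM}. For $f\in L^1_+$ and optional $H\geq0$ we then have
\begin{equation}\label{dual}
\E(\xi f_\sigma H_\sigma)=\E\int_{[0,\infty)}f_tH_t\,dA^\xi_t=\E\Big(f\int_{[0,\infty)}H_t\,dA^\xi_t\Big).
\end{equation}
We put $A=A^1$. The Az\'ema supermartingale is $Z_t=\p(\sigma>t|\F_t)=m_t-A_t$ with $m_t=\E(A_\infty|\F_t)$, and $Z_{0-}:=1$. Assumption (A) means that $A$ is continuous with $A_0=0$. For a finite stopping time $R$,
\begin{equation}\label{before}
\p(\sigma<R|\F_R)=1-Z_R-\Delta A_R.
\end{equation}
If $\xi>0$, then $dA^\xi=\kappa\,dA$ for an optional process $\kappa$ with values in $(0,\infty)$, and $\kappa_\sigma=\E(\xi|\F_\sigma)$. The corresponding objects under a measure $\q\sim\p$ are written $A^\q$ and $Z^\q$.

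The \emph{first possible instant} of $\sigma$ is
\[\tau:=\inf\{t\geq0:\ A_t>0\}.\]
Since $\p(\sigma<R)=\E A_{R-}$ for every stopping time $R$, it is the largest stopping time bounded by $\sigma$. In particular it is finite and does not change under an equivalent change of measure.

\begin{df}
The time $\sigma$ is a $\q$-pseudo-stopping time if $\E^\q M_\sigma=\E^\q M_0$ for every bounded $\q$-martingale $M$. We denote by $\Ps$ the set of all $\rho>0$ with $\E\rho=1$ such that this holds for $\q=\rho.\p$.
\end{df}

By Theorem 1 of \cite{NY}, $\rho\in\Ps$ if and only if $A^\q_\infty=1$, and then $Z^\q=1-A^\q$. We will need the following irreducibility condition.

{\bf (I)} For every stopping time $R$ one has $\p(\sigma<R|\F_R)>0$ a.s.~on $\{\tau<R<\infty\}$.

Under (A) it says that $Z<1$ on $(\tau,\infty)$. By Bayes' formula (I) is invariant under equivalent changes of measure. For a pseudo-stopping time the right-hand side of \eqref{before} equals $A_{R-}$. \emph{Hence (I) holds whenever $\Ps\neq\emptyset$.}

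\subsection{A linear equation for the density}

Consider the convex set
\[\D:=\{\xi\in L^1:\ \xi>0,\ A^\xi_\infty=1\}.\]
Its elements are exactly the products
\[\xi=\kappa_\sigma\eta,\qquad \kappa>0\text{ optional with }\int_{[0,\infty)}\kappa\,dA=1,\qquad \eta>0\text{ with }\E(\eta|\F_\sigma)=1.\]
By \eqref{dual}, an integrable $\xi>0$ lies in $\D$ if and only if $\E(\xi M_\sigma)=\E M_0$ for all bounded martingales $M$. By Lemma \ref{facts}(1) this means that $\xi.\p$ agrees with $\p$ on $\F_0$ and makes every such $(M_{t\wedge\sigma})$ a $(\G_t)$-martingale.

\begin{prop}\label{linear}
Let $\q=\rho.\p\sim\p$. Then $dA^\q$ is a.s.~equivalent to $dA$. Moreover, $\rho\in\Ps$ if and only if $\xi:=\rho/\rho_\sigma\in\D$. In this case $Z^\q=1-A^\xi$, and $\q$ and $\xi.\p$ have the same conditional expectations given $\F_\sigma$.
\end{prop}

\begin{proof}
We have $\inf_t\rho_t>0$ a.s. Put $B=\int\rho_t^{-1}dA^\rho_t$. For optional $H\geq0$,
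\[\E^\q\int H\,dB=\E\int\rho_tH_t\,dB_t=\E^\q H_\sigma\qquad\text{and}\qquad\E\int H\,dB=\E(\xi H_\sigma).\]
The first identity gives $B=A^\q$. The second shows that $\xi$ is integrable if and only if $B_\infty$ is, and that then $B=A^\xi$. The last claim holds because $\rho_\sigma$ is $\F_\sigma$-measurable.
\end{proof}

Thus we have to find the fixed points of a family of linear operators. Given $\xi\in\D$ and a finite stopping time $R$, we write from now on
\[K:=A^\xi,\qquad Tf:=\xi f_\sigma,\qquad T_Rf:=\1_{\{\sigma>R\}}Tf,\qquad f\in L^1.\]
Note that $K_t>0$ for all $t>\tau$. One may think of $T$ as a resampling step: a time is drawn from $dK$, the path is kept up to that time, and its continuation is drawn afresh from the conditional law of $\xi.\p$ given $\F_\sigma$.

\begin{lem}\label{op}
Let $f\in L^1$ and let $R$ be a finite stopping time.
\begin{enumerate}
\item $T$ is positive and preserves expectations, so it is a contraction of $L^1$. If $Y$ is $\F_\tau$-measurable and $Yf\in L^1$, then $T(Yf)=YTf$. Also, $(Tf)_\tau=f_\tau$.
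\item $(T_Rf)_R=(1-K_R)f_R$. In particular, if $f=Tf$ on $\{\sigma>R\}$, then
\begin{equation}\label{past}
\E(f\1_{\{\sigma\leq R\}}|\F_R)=K_Rf_R.
\end{equation}
\item If $f_R=0$, then $\|T^nf\|\leq\E\big(|f|(1-K_R)^n\big)$ for all $n\geq0$.
\item If $f_\tau=0$, then $\|T^nf\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{dual} with $H=1$ and from $\sigma\geq\tau$. For (2) use \eqref{dual} with $H=\1_B\1_{(R,\infty)}$, $B\in\F_R$.

If $f_R=0$, then $(f_t)$ vanishes on $[0,R]$. So $Tf=T_Rf$, and $(Tf)_R=0$ by (2). By induction $|T^nf|=|T_R^nf|\leq T_R^n|f|$, and (3) follows from (2).

For (4) take $R=\tau+\eps$ and apply (3) to $f-f_R$. This gives $\limsup_n\|T^nf\|\leq\|f_R\|$, which tends to $\|f_\tau\|=0$ as $\eps\downarrow0$.
\end{proof}

The next lemma shows that the equation can be solved forward from any stopping time at which $K$ is positive.

\begin{lem}\label{extend}
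Let $R$ be a finite stopping time with $K_R>0$. Let $s\in L^1_+$ vanish on $\{\sigma>R\}$ and assume $s_R/K_R\in L^1$. Then $g:=\sum_{n\geq0}T_R^ns$ is integrable, and
\[g=s\ \text{ on }\{\sigma\leq R\},\qquad g=Tg\ \text{ on }\{\sigma>R\},\qquad g_R=s_R/K_R.\]
\begin{enumerate}
\item If $s=\1_{\{\sigma\leq R\}}Tf$ for some $f\in L^1_+$ with $(Tf)_R=f_R$, then $Tg=g$ and $g_R=f_R$.
\item If $s_R=K_R$, then $g_R=1$ and $\|Tg-g\|\leq2\E K_R$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{op}(2), $\E(g|\F_R)=\sum_n(1-K_R)^ns_R=s_R/K_R$. Moreover $g=s+T_Rg$. In case (1) we have $s_R=(Tf)_R-(1-K_R)f_R=K_Rf_R$. Hence $(g_t)$ and $(f_t)$ agree on $[0,R]$, and $Tg=Tf=g$ on $\{\sigma\leq R\}$. In case (2), $g_t=1$ on $[0,R]$. So $Tg-g=\xi\1_{\{\sigma\leq R\}}-s$, and both terms have expectation $\E K_R$.
\end{proof}

\section{Changes of measure preserving the pseudo-stopping time property}\label{preserve}

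\subsection{A dichotomy and the main result}

\begin{thm}\label{dich}
Let $\xi\in\D$. Then $T^n1$ converges in probability to some $\rho^\xi\in L^1_+$, and there is an event $\Gamma^\xi\in\F_\tau$ with the following properties.
\begin{enumerate}
\item $\rho^\xi_\tau=\1_{\Gamma^\xi}$, and $\1_{\Gamma^\xi}T^n1\to\rho^\xi$ in $L^1$.
\item The solutions $g\in L^1_+$ of $g=\xi g_\sigma$ are exactly the variables $Y\rho^\xi$ with $Y\in L^1_+(\F_\tau)$.
\item If $(f^n)$ is bounded in $L^1_+$ and $\|Tf^n-f^n\|\to0$, then $f^n\to0$ in probability outside $\Gamma^\xi$.
\item Under (I), $\{\rho^\xi>0\}=\Gamma^\xi$ a.s.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the events $\{g_\tau>0\}$, where $g\in L^1_+$ is a fixed point of $T$. Taking weighted sums of fixed points, we see that this family is closed under countable unions. So it has an a.s.~largest element $\Gamma=\{g_\tau>0\}$. For the moment define $\rho^\xi:=\1_\Gamma g/g_\tau$. By Lemma \ref{op}(1) this is a fixed point with $\rho^\xi_\tau=\1_\Gamma$, and every $Y\rho^\xi$ as in (2) is a fixed point too.

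Any fixed point $g'\in L^1_+$ vanishes outside $\Gamma$. Hence $g'-g'_\tau\rho^\xi$ is a fixed point with conditional expectation zero given $\F_\tau$, and it vanishes by Lemma \ref{op}(4). This proves (2). The same lemma gives $\1_\Gamma T^n1-\rho^\xi=T^n(\1_\Gamma-\rho^\xi)\to0$ in $L^1$, which is (1).

To prove (3) we may assume that all $f^n$ vanish on $\Gamma$. Suppose that $\E(f^n\wedge1)\geq c>0$ along a subsequence. By Lemma \ref{komlos}, forward convex combinations $g^n$ of this subsequence converge a.s.~to some $g$. This limit is integrable by Fatou's lemma and vanishes on $\Gamma$, and $\E(g\wedge1)\geq c$ by concavity. As $\|Tg^n-g^n\|\to0$, we have $Tg^n\to g$ in probability. The variables $\underline g^n=\inf_{k\geq n}g^k$ increase to $g$ and satisfy $T\underline g^n\leq Tg^k$ for $k\geq n$. Therefore $Tg\leq g$. Both sides have the same expectation, so $g$ is a nonzero fixed point vanishing on $\Gamma$. This contradicts the choice of $\Gamma$.

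Since $\xi_\tau=(T1)_\tau=1$, we have $\|T^{n+1}1-T^n1\|=\|T^n(\xi-1)\|\to0$. So (3) applies to $f^n=T^n1$, and $T^n1\to\rho^\xi$ in probability on all of $\Omega$.

For (4) let $R=\inf\{t\geq\tau:\rho^\xi_t=0\}$. Then $R>\tau$ on $\Gamma$, and $\rho^\xi=0$ a.s.~on $\{R<\infty\}$. On the other hand $\rho^\xi=\xi\rho^\xi_\sigma>0$ on $\{\sigma<R\}$. Hence $\p(\sigma<R|\F_R)=0$ on $\Gamma\cap\{R<\infty\}$, and this event is null by (I). Thus $\sigma<R$ and $\rho^\xi>0$ a.s.~on $\Gamma$.
\end{proof}

We set
\[\D_0:=\{\xi\in\D:\ \p(\Gamma^\xi)=1\}=\{\xi\in\D:\ (T^n1)_{n\geq 0}\text{ is uniformly integrable}\}.\]
The following theorem answers the question of \cite{Kreher}.

\begin{thm}\label{main}
Let $\sigma$ be a $\p$-pseudo-stopping time or, more generally, any random time satisfying (I). Then
\[(Y,\xi)\longmapsto Y\rho^\xi\]
is a bijection from $\{Y\in L^1(\F_\tau):Y>0,\ \E Y=1\}\times\D_0$ onto $\Ps$, with inverse $\rho\mapsto(\rho_\tau,\rho/\rho_\sigma)$. Under the measure with density $Y\rho^\xi$, the Az\'ema supermartingale is $1-A^\xi$ and the conditional expectations given $\F_\sigma$ are those of $\xi.\p$.

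If $\F_\tau$ is trivial, then for each $\xi\in\D$ either $T^n1$ converges in $L^1$ to the only element of $\Ps$ with these two properties, or $T^n1\to0$ in probability and there is no such element.
\end{thm}

\begin{proof}
Let $\rho\in\Ps$. By Proposition \ref{linear}, $\xi=\rho/\rho_\sigma$ lies in $\D$ and $\rho$ is a fixed point of the associated operator. By Theorem \ref{dich}, $\rho=\rho_\tau\rho^\xi$, and $\rho>0$ forces $\xi\in\D_0$. Conversely, $\rho=Y\rho^\xi$ is strictly positive by Theorem \ref{dich}(4), and it satisfies $\rho_\tau=Y$ and $\rho/\rho_\sigma=\xi$. So $\rho\in\Ps$. The remaining claims follow from Proposition \ref{linear} and Theorem \ref{dich}, because $A^\xi$ and the conditional expectations of $\xi.\p$ given $\F_\sigma$ determine $\kappa_\sigma$ and $\eta$, and hence $\xi$.
\end{proof}

Next we show that membership in $\D_0$ is decided at $\tau$, and we give two sufficient conditions for it.

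\begin{prop}\label{criteria}
Let $\xi\in\D$.
\begin{enumerate}
\item If $\Delta A_\tau>0$ a.s., then $\xi\in\D_0$ and $\rho^\xi=\sum_{n\geq0}T_\tau^n(\xi\1_{\{\sigma=\tau\}})$.
\item If $\xi$ agrees with $\xi'\in\D$ on $\{\sigma\leq R\}$ for a finite stopping time $R>\tau$, then $\Gamma^\xi=\Gamma^{\xi'}$ and $\rho^\xi=\sum_{n\geq0}T_R^n(\rho^{\xi'}\1_{\{\sigma\leq R\}})$. For a $\p$-pseudo-stopping time this applies with $\xi'=\rho^{\xi'}=1$.
\item Let $\theta_j=\inf\{t:K_t\geq2^{-j}\}$. If $\sum_{j\geq1}2^j\|\xi_{\theta_j}-1\|<\infty$, then $\xi\in\D_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) apply Lemma \ref{extend}(1) with $R=\tau$ and $f=1$.

In (2), $A^\xi$ and $A^{\xi'}$ agree on $[0,R]$. By Lemma \ref{op}(2), $(Tf)_R$ is therefore the same for $\xi$ and for $\xi'$. So Lemma \ref{extend}(1) applies to $f=\rho^{\xi'}$ and shows that the series is a fixed point $g$ of $T$ with $g_\tau=\1_{\Gamma^{\xi'}}$. Hence $\Gamma^{\xi'}\subset\Gamma^\xi$. Equality follows by symmetry, and then $g=\rho^\xi$.

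For (3) write $\xi-1=\sum_{j\geq0}f^j$ in $L^1$, with $f^0=\xi-\xi_{\theta_1}$ and $f^j=\xi_{\theta_j}-\xi_{\theta_{j+1}}$ for $j\geq1$. This is possible because $\theta_j\downarrow\tau$. Lemma \ref{op}(3) with $R=\theta_{j+1}$ gives $\sum_n\|T^nf^j\|\leq2^{j+1}\|f^j\|$. Thus $\sum_n\|T^{n+1}1-T^n1\|<\infty$, and $T^n1$ converges in $L^1$.
\end{proof}

\subsection{Changing the intensity}

Let $\sigma$ be a $\p$-pseudo-stopping time satisfying (A). By Proposition \ref{linear}, the only candidates for $Z^\q$ with $d\q/d\p\in\Ps$ are the processes $1-K$, where
\begin{equation}\label{cand}
K=\int_0^\cdot\kappa\,dA,\qquad\kappa>0\text{ optional},\qquad K_\infty=1.
\end{equation}
We compare $d\log K$ with $d\log A$ by means of the increasing process
\[h_t:=\frac12\int_\tau^{t\vee\tau}\Big(\sqrt{\kappa_s/K_s}-\sqrt{1/A_s}\Big)^2dA_s.\]
Its increase after a time $t>\tau$ is at most $-\frac12\log(A_tK_t)$, so it can only diverge at $\tau$.

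\begin{thm}\label{hell}
Let $\sigma$ be a $\p$-pseudo-stopping time satisfying (A), and let $K$ be as in \eqref{cand}. If $h_\infty<\infty$ a.s., then $\kappa_\sigma\in\D_0$. Hence $\sigma$ is a pseudo-stopping time with $Z^\q=1-K$ under a measure $\q\sim\p$ which has the same conditional expectations given $\F_\sigma$ as $\p$.
\end{thm}

\begin{proof}
Put $\xi=\kappa_\sigma$ and $U=\inf\{t:h_t\geq1\}\wedge(\tau+1)$, so that $U>\tau$. Fix $n$ and let $R=(\tau+1/n)\wedge U$. Let $g=g^n$ be given by Lemma \ref{extend} with $s=(K_R/A_R)\1_{\{\sigma\leq R\}}$. Since $s_R=K_R$, we have $\E g^n=1$ and $\|Tg^n-g^n\|\to0$.

Let $y$ be the optional projection of $\sqrt g\,\1_{[\sigma,\infty)}$. Then $y-A^{\sqrt g}$ is a martingale. Since $g=\kappa_\sigma g_\sigma$ on $\{\sigma>R\}$, we have $dA^{\sqrt g}_t=\sqrt{\kappa_tg_t}\,dA_t$ on $(R,\infty)$. On $[R,\infty)$ define $w=y/\sqrt{AK}$. Then $w_R=1$. The Cauchy--Schwarz inequality and \eqref{past}, applied at the times $R+t$, give $w_t\leq\sqrt{g_t}$ for $t\geq R$. By the product rule, the finite variation part of $we^h$ on $(R,\infty)$ is
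\[e^{h_t}\Big(\sqrt{\frac{\kappa_tg_t}{A_tK_t}}-\frac{w_t}2\Big(\frac1{A_t}+\frac{\kappa_t}{K_t}\Big)\Big)dA_t+e^{h_t}w_t\,dh_t
=e^{h_t}\big(\sqrt{g_t}-w_t\big)\sqrt{\frac{\kappa_t}{A_tK_t}}\,dA_t\geq0.\]
So $we^h$ is a local submartingale after $R$. On $[R,U]$ it is dominated by $e\sup_t\sqrt{g_t}$, which is integrable by Doob's weak maximal inequality. Making the dependence on $n$ explicit, we conclude that
\begin{equation}\label{lower}
\E(w^n_U|\F_\tau)\geq e^{-1},\qquad\E(w^n_U)^2\leq1.
\end{equation}
Let $B$ be the complement of $\Gamma^\xi$. By Theorem \ref{dich}(3), $g^n\to0$ in probability on $B$. Hence $\E(\1_By^n_U)\leq\E(\1_B\sqrt{g^n})\to0$. As $A_UK_U>0$ does not depend on $n$, also $w^n_U\to0$ in probability on $B$. Now \eqref{lower} forces $\p(B)=0$.
\end{proof}

\begin{ex}
For $c>0$ the process $K=1-Z^c$ satisfies $A\kappa/K=1+O(A)$ as $A\downarrow0$, so $h_\infty<\infty$. Thus, under (A), the intensity of any pseudo-stopping time can be multiplied by any constant without losing the property.

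For a Cox time, where $\p(\sigma\leq t|\F_\infty)=A_t$, the test is not needed. There $\E(\kappa_\sigma|\F_\infty)=1$, so $\kappa_\sigma$ is itself a fixed point for every $K$ in \eqref{cand}. We will now see that the test is necessary for Williams' time.
\end{ex}

\section{Pseudo-stopping times constructed from honest times}\label{special}

\textbf{In this section we assume (C), and $L$ is a finite honest time which avoids stopping times.} We put $X_t=\p(L\leq t|\F_t)$ and consider the pseudo-stopping time
\[\sigma=\sup\Big\{t<L:\ X_t=\sup_{s\leq L}X_s\Big\}\]
of Lemma \ref{NYlem}. This is the class treated in Section 5.2 of \cite{Kreher}. Here $A$ is the running maximum of $X$, and $L$ is the last zero of $X$.

\subsection{A product formula}

Define
\[\gamma(t)=\sup\{s\leq t:X_s=0\},\qquad\pi(t)=\sup\{s\leq\gamma(t):X_s=A_s\},\]
and
\[\sigma_0=\sigma,\qquad\sigma_{j+1}=\pi(\sigma_j),\qquad v_j=A_{\sigma_j}.\]
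So the $\sigma_j$ are the starting times of those excursions of $X$ below its maximum which reach zero, listed backwards. For $0<v<1$ let $R_v=\inf\{t:A_t\geq v\}$. If $S$ is a finite stopping time with $X_S=A_S>0$, for instance $S=R_v$, then up to null sets
\begin{equation}\label{visible}
\{\sigma\leq S\}=\{L<S\}=\{\sigma=\pi(S)\}.
\end{equation}

\begin{lem}\label{records}
Almost surely $\sigma_j$ decreases strictly to $\tau$, and $\sigma_j=R_{v_j}$ for all $j$. If $\q=\rho.\p$ with $\rho\in\Ps$ and $K=A^\q$, then for every optional $H\geq0$,
\begin{equation}\label{count}
\E^\q\sum_{j\geq0}H_{\sigma_j}=\E^\q\int_\tau^\infty H_t\,\frac{dK_t}{K_t}.
\end{equation}
\end{lem}

\begin{proof}
For $u<v$ let $B$ be the event that $X>0$ on $[R_u,R_v]$. Then $\{L<R_u\}=B\cap\{L<R_v\}$, so $u=v\p(B)$. Letting $u\downarrow0$ and then $v\downarrow0$, we see that zeros of $X$ accumulate at $\tau$ from the right. Hence $\tau<\sigma_{j+1}<\gamma(\sigma_j)<\sigma_j$ for all $j$. At the limit of the $\sigma_j$ we have $A=X=0$, so the limit is $\tau$.

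Fix $u\in(0,1)$, put $S_0=R_u$ and define
\begin{equation}\label{cycles}
D_i=\inf\{t>S_{i-1}:X_t=0\},\qquad S_i=\inf\{t>D_i:X_t=A_t\},\qquad i\geq1.
\end{equation}
Only finitely many $D_i$ are finite, and $S_i$ is finite together with $D_i$ because $A_L<1=X_\infty$. In that case $\pi(S_i)\in[S_{i-1},D_i)$ and $\pi(\pi(S_i))=\pi(S_{i-1})$. Therefore the $\sigma_j\geq R_u$ are exactly the times $\pi(S_i)$ with $i\geq1$ and $S_i<\infty$. Both $A$ and $K$ are constant on $[\pi(S_i),S_i]$. So \eqref{visible} gives, on $\{S_i<\infty\}$,
\[\q(\sigma=\pi(S_i)|\F_{S_i})=K_{S_i}=K_{\pi(S_i)}.\]
It follows that
\[\E^\q\sum_{j:\,\sigma_j\geq R_u}H_{\sigma_j}=\E^\q\Big(\frac{H_\sigma}{K_\sigma}\1_{\{\sigma\geq R_u\}}\Big)=\E^\q\int_{R_u}^\infty H_t\,\frac{dK_t}{K_t},\]
and $u\downarrow0$ yields \eqref{count}.

Finally take $\q=\p$ and let $H$ be the indicator of the predictable set $\{t:A_s=A_t\text{ for some }s<t\}$. This set is not charged by $dA$, so it contains no $\sigma_j$. Hence $\sigma_j=R_{v_j}$.
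\end{proof}

Given $\xi\in\D$ and $K=A^\xi$, we define on $(\tau,\infty)$
\[x_t:=\frac{\E(\xi\1_{\{\sigma\leq t\}}|\F_t)}{K_t}=1+\frac{\xi_t-1}{K_t}.\]
This process is continuous by (C), and it is strictly positive by (I).

\begin{thm}\label{product}
An element $\xi\in\D$ belongs to $\D_0$ if and only if $\prod_{j\geq0}x_{\sigma_j}$ converges a.s.~to a limit in $(0,\infty)$. Moreover, $\Ps$ consists exactly of the densities
\[\rho=Y\,\xi\prod_{j\geq0}x_{\sigma_j},\]
where $\xi\in\D$ satisfies this condition and $Y>0$ is $\F_\tau$-measurable with $\E Y=1$.
\end{thm}

\begin{proof}
Let $R\geq\tau$ be a finite stopping time. Suppose that $g\in L^1_+$ equals $Tg$ on $\{\sigma>R\}$ and equals $c\,\xi$ on $\{\sigma\leq R\}$, with $c$ being $\F_R$-measurable. Put $G_t=g_t$ for $t>R$ and $G_t=c$ for $t\leq R$, so that $g=\xi G_\sigma$. By \eqref{past} and \eqref{visible}, on $\{R_v\geq R\}$ we have
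\[K_{R_v}g_{R_v}=\E(\xi G_\sigma\1_{\{\sigma\leq R_v\}}|\F_{R_v})=G_{\pi(R_v)}K_{R_v}x_{R_v}.\]
Almost surely this holds for all rational $v$. If $v\uparrow v_j$, then $R_v\uparrow\sigma_j$ by Lemma \ref{records}. Since $X_{\sigma_j}>0$, eventually $\pi(R_v)=\sigma_{j+1}$. By continuity we obtain
\begin{equation}\label{rec}
G_{\sigma_j}=G_{\sigma_{j+1}}x_{\sigma_j}\qquad\text{whenever }\sigma_j>R.
\end{equation}

Let $\xi\in\D_0$ and take $g=\rho^\xi$, $R=\tau$. Then \eqref{rec} gives $\rho^\xi=\xi\rho^\xi_{\sigma_n}\prod_{j<n}x_{\sigma_j}$ for all $n$. As $\rho^\xi_{\sigma_n}\to1$, the product converges to $\rho^\xi/\xi\in(0,\infty)$.

Conversely, assume that the product converges to $\Pi\in(0,\infty)$. Then $x_{\sigma_j}\to1$. Hence the stopping times
\[R^n=\inf\{t\geq\tau+1/n:\ x_t\leq2\}\wedge(\tau+1)\]
decrease to $\tau$, and $x_{R^n}\leq2$ for all large $n$. Let $g^n$ be given by Lemma \ref{extend} with $R=R^n$ and $s=\xi\1_{\{\sigma\leq R\}}/x_R$. Since $s_R=K_R$, we have $\E g^n=1$ and $\|Tg^n-g^n\|\to0$. By \eqref{rec},
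\[g^n=\frac{\xi}{x_{R^n}}\prod_{j:\,\sigma_j>R^n}x_{\sigma_j},\qquad\text{so that}\qquad\liminf_ng^n\geq\xi\Pi/2>0.\]
Theorem \ref{dich}(3) now shows that $\p(\Gamma^\xi)=1$. The description of $\Ps$ follows from Theorem \ref{main}.
\end{proof}

\begin{ex}
In Williams' example $X$ is the positive part of a Brownian motion stopped at the level one. Take $\xi=2Z_\sigma\in\D$. It is shown in Section 5.1 of \cite{Kreher} that $\sigma$ is not a pseudo-stopping time under $\xi.\p$. However, $\xi=T1$ is only the first step of the iteration. We have $K=A(2-A)$, and \eqref{visible} gives $x_{\sigma_j}=2(1-v_{j+1})/(2-v_j)$. Since $\E\sum_jv_j=1$ by \eqref{count}, the product converges, and
\[\rho^\xi=2\prod_{j\geq0}\frac{1-v_j}{1-v_j/2}.\]
Under $\rho^\xi.\p$ the time $\sigma$ is a pseudo-stopping time with twice its original intensity.
\end{ex}

\subsection{The attainable Az\'ema supermartingales}

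\begin{thm}\label{sharp}
A process $1-K$ is the Az\'ema supermartingale of $\sigma$ under some $\q=\rho.\p$ with $\rho\in\Ps$ if and only if $K$ is of the form \eqref{cand} and $h_\infty<\infty$ a.s.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{hell}. Let $\rho\in\Ps$ and $K=A^\q$, so that \eqref{cand} holds. We use $A$ as a clock. Put $R_{v+}=\inf\{t:A_t>v\}$ and $\mathcal H_v=\F_{R_{v+}}$. Let $r$ be an $(\mathcal H_v)$-predictable process with values in $(0,\infty)$ such that $d\log K_{R_v}=r_v\,dv/v$. Then $2h_{R_v}=\int_0^v(\sqrt{r_w}-1)^2dw/w$.

Fix $u<1/2$ and let $n_v$ be the number of $j$ with $u<v_j\leq v$, for $v\in[u,1/2]$. This counting process is $(\mathcal H_v)$-adapted, because the $v_j\geq u$ are the values of $A$ at the finite $D_i$ from \eqref{cycles}. Apply \eqref{count} to $H=\1_B\1_{(R_{a+},R_{b+}]}$, where $u\leq a<b\leq1/2$ and $B\in\mathcal H_a$. It follows that $n$ has the intensity $r_v/v$ under $\q$. Likewise it has the intensity $1/v$ under $\p$. Consequently
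\begin{align*}
M&=\prod_{u<v_j\leq1/2}r_{v_j}^{1/2}\cdot\exp\Big(-\int_u^{1/2}(\sqrt{r_v}-1)\frac{dv}v\Big),\\
M'&=\prod_{u<v_j\leq1/2}r_{v_j}^{-1/2}\cdot\exp\Big(-\int_u^{1/2}(\sqrt{r_v}-r_v)\frac{dv}v\Big)
\end{align*}
are the terminal values of positive local martingales starting from one, under $\p$ and under $\q$ respectively. Thus $\p(M>c)\leq1/c$ and $\q(M'>c)\leq1/c$. As $\p\sim\q$, the variables
\[MM'=\exp\int_u^{1/2}(\sqrt{r_v}-1)^2\frac{dv}v\]
are bounded in probability, uniformly in $u$. Letting $u\downarrow0$ gives $h_{R_{1/2}}<\infty$, and hence $h_\infty<\infty$.
\end{proof}

For example, $K=A^p$ is attainable only for $p=1$, whatever conditional law after $\sigma$ one chooses.

\section{Existence of a pseudo-stopping measure}\label{existence}

We return to an arbitrary filtration and an arbitrary finite random time $\sigma$, and we ask when $\Ps\neq\emptyset$.

\subsection{Necessary and sufficient conditions}

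Besides (I) we need a condition at the end of the range of $\sigma$ and a condition on the germ at $\tau$.

{\bf (E)} Almost surely, for all $t\geq0$: if $Z_{t-}>0$, then $A_{t-}<A_\infty$.\\
{\bf (G)} There are a finite stopping time $R^0>\tau$ and a local martingale $N$, vanishing on $[0,\tau]$, such that $m_{t\wedge R^0}=1+\int_0^t(1-Z_{s-})\,dN_s$.

Note that $m=1$ on $[0,\tau]$ by \eqref{before}. Under (A), (C) and (I), condition (G) says that
\[\int_\tau^{\tau+1}\frac{d\langle m\rangle_t}{(1-Z_t)^2}<\infty\quad\text{a.s.}\]

\begin{lem}\label{endlem}
Condition (E) holds if and only if $\D\neq\emptyset$. It is invariant under equivalent changes of measure.
\end{lem}

\begin{proof}
The set $\D$ is nonempty if and only if there is an adapted increasing process $K$ with $K_\infty=1$ and $dK\sim dA$ a.s. Indeed, for such a $K$ we can write $dK=\kappa\,dA$ with $\kappa$ optional and take $\xi=\kappa_\sigma$. By Proposition \ref{linear} the existence of $K$ does not depend on the choice of the equivalent measure.

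Suppose that $K$ exists. The predictable set $\{K_-=1\}$ is not charged by $dA$, so $K_-<1$ on $[0,\sigma]$. Taking predictable projections, we find that $K_-<1$ on $\{Z_->0\}$ by Lemma \ref{facts}(2). Since $dK\sim dA$, this is (E).

Now assume (E). The stopping times $R^n=\inf\{t:Z_t\leq1/n\}$ are finite because $Z_\infty=0$. Put $\zeta=\sup_nR^n$. By Lemma \ref{facts}(2), $dA$ is carried by $\{Z_->0\}=\bigcup_n[0,R^n]$. There are two cases. If $R^n=\zeta$ for some $n$, then (E) gives $\Delta A_\zeta>0$. Otherwise $dA$ is carried by $[0,\zeta)$, and by (E) it charges infinitely many of the intervals $(R^n,R^{n+1}]$. Choose constants $c_n\geq1$ with
\[\p\big(0<c_n(A_{R^{n+1}}-A_{R^n})<1\big)\leq2^{-n},\]
and define
\[\Lambda_t=A_0+\sum_{n\geq1}c_n(A_{t\wedge R^{n+1}}-A_{t\wedge R^n}),\qquad K_t=1-e^{-\Lambda_t}\1_{\{t<\zeta\}}.\]
The process $\Lambda$ is finite on every $[0,R^n]$. In the first case $K$ therefore jumps at $\zeta$, as does $A$. In the second case $\Lambda_{\zeta-}=\infty$ a.s.~by the Borel--Cantelli lemma, so $K_{\zeta-}=1$. In both cases $K_\infty=1$ and $dK\sim dA$.
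\end{proof}

\begin{thm}\label{exist}
A finite random time is a pseudo-stopping time under some equivalent probability measure if and only if it satisfies (E) and (I), and (G) holds under at least one equivalent probability measure.
\end{thm}

\begin{proof}
If $\rho\in\Ps$, then (I) holds, (E) holds because $\rho/\rho_\sigma\in\D$, and (G) holds under $\rho.\p$ with $N=0$.

Conversely, since (E) and (I) are invariant, we may assume that all three conditions hold under $\p$ and that $N$ is stopped at $R^0$. For a stopping time $R$, on $\{\tau<R\leq R^0\}$, we get from \eqref{before} and (I) that
\[(1-Z_{R-})(1-\Delta N_R)=1-Z_R-\Delta A_R>0.\]
Hence $\Delta N<1$, and the stochastic exponential $M=\mathcal E(-N)$ is a strictly positive local martingale. Put $C=\int M^{-1}dA$. On $[0,R^0]$ both $1-Z$ and $MC$ solve the linear equation $k=A-\int k_-\,dN$, so they coincide. By \eqref{before},
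\begin{equation}\label{mult}
\p(\sigma<R|\F_R)=M_RC_{R-}\qquad\text{for every stopping time }R\leq R^0.
\end{equation}
Let $R=\tau$ on $\{A_\tau>0\}$, and on the complement let
\[R=\inf\{t>\tau:\ C_t\geq\tfrac12\ \text{ or }\ Z_t\leq\tfrac12\ \text{ or }\ M_t\geq2\}\wedge R^0,\]
which exceeds $\tau$ by right-continuity. Then $A_R>0$, $C_{R-}\leq1/2$ and $Z_{R-}\geq1/2$. The process $(M_{t\wedge R})$ is dominated by the integrable variable $2+M_R$, so it is a uniformly integrable martingale.

By Lemma \ref{endlem} there is some $\xi^0\in\D$, and $K^0=A^{\xi^0}$ satisfies $K^0_{R-}<1$ by (E). Define
\[\xi=\frac{\1_{\{\sigma<R\}}}{M_\sigma}+\1_{\{\sigma\geq R\}}\,\xi^0\,\frac{1-C_{R-}}{1-K^0_{R-}}.\]
Then $\xi\in\D$, and $K=A^\xi$ equals $C$ on $[0,R)$. For $f=M_R$ we have $Tf=\1_{\{\sigma<R\}}+M_R\xi\1_{\{\sigma\geq R\}}$. Hence, by \eqref{mult},
\[(Tf)_R=M_RC_{R-}+M_R(1-C_{R-})=f_R.\]
Lemma \ref{extend}(1) provides a fixed point $g$ with $g_\tau=M_\tau=1$. So $\xi\in\D_0$, and $\rho^\xi\in\Ps$ by Theorem \ref{main}.
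\end{proof}

The next result explains exactly what the two support conditions achieve by themselves.

\begin{cor}\label{support}
\mbox{}
\begin{enumerate}
\item Suppose that $\Delta A_\tau>0$ a.s. Then $\Ps\neq\emptyset$ if and only if (E) and (I) hold. In that case, for every adapted increasing $K$ with $K_\infty=1$ and $dK\sim dA$, there is $\q\sim\p$ under which $\sigma$ is a pseudo-stopping time with $Z^\q=1-K$.
\item In general, (E) and (I) hold if and only if, for every $\eps>0$, the time $\sigma\vee(\tau+\eps)$ is a pseudo-stopping time under some equivalent measure.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Lemma \ref{endlem}, Proposition \ref{criteria}(1) and Theorem \ref{main}.

For (2) let $R=\tau+\eps$, and use primes for the objects attached to $\sigma'=\sigma\vee R$. Then $Z'=Z$ on $[R,\infty)$, and
\[A'_t=(1-Z_R)\1_{\{t\geq R\}}+A_t-A_{t\wedge R}.\]
If $\sigma$ satisfies (E) and (I), then $Z_R<1$. So $\tau'=R$ and $\Delta A'_{\tau'}>0$. Both conditions pass to $\sigma'$, and (1) applies.

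Conversely, suppose that every $\sigma'$ satisfies (E) and (I). Then (E) holds for $\sigma$ at all $t>\tau$, and it is trivial at $t\leq\tau$. The stopping time $\inf\{t:Z_t<1\}$ is bounded by $\sigma$ and hence equals $\tau$. By right-continuity there are, almost surely, arbitrarily small rational $\eps>0$ with $Z_{\tau+\eps}<1$. Given a stopping time $S$, the event $\{\tau<S<\infty\}$ is therefore covered by the countably many events $\{\tau+\eps<S<\infty,\ Z_{\tau+\eps}<1\}$. On each of them $\tau'=\tau+\eps<S$, so $\p(\sigma<S|\F_S)\geq\p(\sigma'<S|\F_S)>0$.
\end{proof}

In discrete time the assumption $\Delta A_\tau>0$ is automatic. There $\D_0=\D$, and both the existence problem and the parametrization are completely explicit.

\begin{ex}
Let $(\F_t)$ be generated by a Brownian motion $W$, and let $L$ be the last zero of $B_t=W_t+t$. The time $L$ violates (I), because its Az\'ema supermartingale equals one at $L$. Now fix $\delta>0$ and put $\sigma=(L-\delta)^+$. Let $p_s(x)=(2\pi s)^{-1/2}e^{-(x+s)^2/2s}$. Started from $x$, the process $B$ hits zero with probability $\int_0^\infty p_s(x)\,ds$. So the Markov property gives
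\[Z_t=\int_\delta^\infty p_s(B_t)\,ds\in(0,1),\qquad A_t=\p(\sigma=0)+\int_0^tp_\delta(B_s)\,ds.\]
Thus $\tau=0$, $A_0>0$, and (E) and (I) hold. Let $c\in(0,1)$, and let $\lambda>0$ be any locally integrable optional process with $\int_0^\infty\lambda_s\,ds=\infty$. By Corollary \ref{support} there is $\q\sim\p$ under which $\sigma$ is a pseudo-stopping time with
\[Z^\q_t=c\exp\Big(-\int_0^t\lambda_s\,ds\Big).\]
Since $\sigma$ is $\F_\infty$-measurable and not a stopping time, $(\F_t)$ is immersed in $(\G_t)$ under no equivalent measure, cf.~Section 4 of \cite{CJN}.
\end{ex}

\subsection{An example with a sharp threshold}

We show that (G) cannot be omitted from Theorem \ref{exist}, even under (A) and (C).

Let $t_n=2^{-n}$, and for $n\geq1$ divide $[t_n,t_{n-1}]$ into three equal parts by points $b_n<c_n$. Let $W$ be a Brownian motion and let $(\F_t)$ be the augmented filtration of $\int_0^t\1_J(s)\,dW_s$, where $J$ is the complement of $\bigcup_n[b_n,c_n]$. Then (C) holds and $\F_{b_n}=\F_{c_n}$. Let $\beta_n$ be the sign of $W_{b_n}-W_{t_n}$. For $n\geq1$ let $U_n$ be a uniform variable on $(0,1)$ which is a function of $W_{t_{n-1}}-W_{c_n}$, and let $U_0$ be such a function of $W_2-W_1$. Given constants $a_n\in[0,1/2]$, we put
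\[q_n=\tfrac12e^{a_n\beta_n},\qquad\chi_n=\1_{\{U_n>q_n\}},\qquad\nu=\min\{n\geq1:\chi_n=1\},\qquad\sigma=b_\nu+(c_\nu-b_\nu)U_0.\]
So $\sigma$ falls into the interval just before the last success in a sequence of coin tosses, whose biases are announced one at a time.

\begin{thm}\label{threshold}
For every choice of $(a_n)$ the time $\sigma$ satisfies (A), (E) and (I). It is a pseudo-stopping time under some equivalent measure if and only if
\[\sum_{n\geq1}\frac{a_n^2}n<\infty.\]
\end{thm}

\begin{proof}
Put $p_n=\prod_{m<n}\E q_m$. The measure $dA$ has the density $p_n(1-q_n)/(c_n-b_n)$ on $[b_n,c_n]$ and vanishes elsewhere. This gives (A) and $\tau=0$. Also $Z_{c_1-}=0$, which gives (E). On $[t_n,t_{n-1}]$ we have $1-Z\geq p_n/4$, which gives (I).

\emph{Necessity.} Let $\rho\in\Ps$, $\q=\rho.\p$ and $K=1-Z^\q$. The process $K$ is continuous and only increases on the intervals $[b_n,c_n]$. Put $k_n=K_{c_n}=K_{t_{n-1}}$. Then $k_1=1$, $k_n$ is $\F_{b_n}$-measurable, and $k_{n+1}=K_{b_n}$ is $\F_{t_n}$-measurable. Since $\{\sigma\leq b_n\}=\{\chi_n=0\}\cap\{\sigma\leq t_{n-1}\}$, conditioning first on $\F_{t_{n-1}}$ yields
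\[k_{n+1}=k_nq_n',\qquad\text{where }q_n':=\q(\chi_n=0|\F_{b_n}).\]
By the Cauchy--Schwarz inequality,
\[\E\Big(\sqrt{\rho_{t_{n-1}}/\rho_{b_n}}\,\Big|\,\F_{b_n}\Big)\leq\sqrt{q_nq_n'}+\sqrt{(1-q_n)(1-q_n')}\leq1-\tfrac12\big(\sqrt{q_n}-\sqrt{q_n'}\big)^2.\]
As $(\sqrt{\rho_t})$ is a supermartingale, $\sum_n\E\big(\sqrt{\rho_{b_n}}(\sqrt{q_n}-\sqrt{q_n'})^2\big)\leq2$. Because $\inf_t\rho_t>0$ and $q_n\geq1/4$, the sequence $\delta_n=\log(q_n'/q_n)$ is a.s.~square summable.

Let $S_n=\sum_{m\leq n}a_m\beta_m$ and $V_n=\log(2^nk_{n+1})$. Then $V_n-S_n=\sum_{m\leq n}\delta_m$, so Hardy's inequality gives
\[\Sigma:=\sum_n\frac{(V_n-S_n)^2}{n^2}<\infty\quad\text{a.s.}\]
But $V_n$ is $\F_{t_n}$-measurable and hence independent of $S_n$. Let $s_n^2=\E S_n^2$. Since $\E S_n^4\leq3s_n^4$, the Paley--Zygmund inequality gives $\p(|S_n|\geq s_n/2)\geq3/16$. By the symmetry of $S_n$ it follows that $\p(|V_n-S_n|\geq s_n/2)\geq3/32$. Choose $c$ with $\p(\Sigma>c)\leq1/32$. Then
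\[c\geq\E\big(\Sigma\1_{\{\Sigma\leq c\}}\big)\geq\frac1{64}\sum_n\frac{s_n^2}{n^2}\geq\frac1{64}\sum_m\frac{a_m^2}m.\]

\emph{Sufficiency.} Suppose that the series converges, and define $\delta_n=-\sum_{m\geq n}a_m\beta_m/m$. Then $\E\sum_n\delta_n^2=\sum_ma_m^2/m<\infty$. Let $n_0$ be the smallest index such that $|\delta_n|\leq1/10$ for all $n\geq n_0$. Put
\[k_n=\big(\tfrac12\exp\delta_{n\vee n_0}\big)^{n-1},\qquad q_n'=k_{n+1}/k_n.\]
The variable $k_n$ is a function of $(\beta_m)_{m\geq n}$, so it is $\F_{b_n}$-measurable, and $k_1=1$. From $n(\delta_{n+1}-\delta_n)=a_n\beta_n$ we get $q_n'=q_ne^{\delta_n}$ for $n\geq n_0$, while $q_n'=\frac12e^{\delta_{n_0}}$ for $n<n_0$. Hence all $q_n'$ lie in $[0.25,0.92]$, and $\sum_n(q_n'-q_n)^2<\infty$ a.s. Kakutani's theorem \cite{Kak}, applied conditionally on $\beta=(\beta_n)$, shows that
\[\rho=\prod_{n\geq1}\Big(\frac{q_n'}{q_n}\Big)^{1-\chi_n}\Big(\frac{1-q_n'}{1-q_n}\Big)^{\chi_n}\]
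is the density of a measure $\q\sim\p$.

Under $\q$ and given $\beta$, the increment processes of $W$ on the different thirds and on $[1,\infty)$ are still independent, $U_0$ is uniform, and $\chi_n=0$ has probability $q_n'$. Therefore the conditional $\q$-probability of $\{\sigma\leq t\}$ given $\F_t$ and $\beta$ equals $k_{n+1}$ on $[t_n,b_n]$, equals $k_n$ on $[c_n,t_{n-1}]$, and is linear in between. This process is adapted, so it is $1-Z^\q$. Thus $Z^\q+A^\q$ is a continuous $\q$-martingale of finite variation starting from one. Hence $A^\q_\infty=1$ and $\rho\in\Ps$.
\end{proof}

\appendix
\section{Quoted results}

The first lemma can be found in Chapter XX of \cite{DMM} and in Chapter IV of \cite{Jeulin}.

\begin{lem}\label{facts}
\mbox{}
\begin{enumerate}
\item For every $(\G_t)$-stopping time $S$ there is an $(\F_t)$-stopping time $R$ with $S\wedge\sigma=R\wedge\sigma$.
\item The predictable projection of $\1_{[0,\sigma]}$ is $Z_-$, and $Z_{\sigma-}>0$ a.s.
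\end{enumerate}
\end{lem}

The next one is part of Lemma A1.1 in \cite{DS}.

\begin{lem}\label{komlos}
For any sequence $(f^n)$ of non-negative random variables there are convex combinations $g^n$ of $f^n,f^{n+1},\dots$ which converge a.s.~in $[0,\infty]$.
\end{lem}

The last one combines Section 3.2 of \cite{NY} with Chapter V of \cite{Jeulin}.

\begin{lem}\label{NYlem}
Assume (C). Let $L$ be a finite honest time which avoids stopping times, and let $X_t=\p(L\leq t|\F_t)$. Then $X$ is continuous, $X_0=0$, $X_\infty=1$, $L$ is the last zero of $X$, and $\sup_{s\leq L}X_s$ is uniform on $(0,1)$. The last time before $L$ at which $X$ attains this supremum is a pseudo-stopping time with $A_t=1-Z_t=\sup_{s\leq t}X_s$.
\end{lem}

\end{document}
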